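# A short local proof that the Braden–MacPherson algorithm computes parity sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiebig and Williamson proved that, under the GKM condition, the Braden–MacPherson algorithm computes the stalks of indecomposable parity sheaves over a field or a complete discrete valuation ring. We give a short proof of the full theorem. An Euler class argument in one affine chart identifies the costalk of a parity sheaf with the kernel of the map from its stalk to the outgoing edges. The rules of the algorithm can then be checked directly. No global localisation theorem, full faithfulness theorem or classification of Braden–MacPherson sheaves is needed.

## 1. Introduction

### Previous results

Braden and MacPherson [BM] showed that an algorithm on the moment graph of a suitable torus variety computes its intersection cohomology stalks in characteristic zero. Their proof uses mixed Hodge modules and the localisation theorem of Goresky, Kottwitz and MacPherson [GKM].

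Fiebig and Williamson [FW, Theorems 1.1 and 6.10] showed that, over a field or complete discrete valuation ring satisfying the GKM condition, the algorithm computes the parity sheaves of Juteau, Mautner and Williamson [JMW]. See [Fi] for a survey. Theirs is the only proof I know in this generality. Besides basic properties of parity sheaves, it uses four intermediate theorems:

1. A localisation theorem for equivariant complexes [FW, Theorem 3.2]. Its proof uses a finite map to a representation, Mayer–Vietoris arguments, passage to the compact torus, and a limit over invariant neighbourhoods.
2. A description of the image of localisation [FW, Theorem 4.4], by reduction to unions of projective lines.
3. Full faithfulness of the functor from parity sheaves to sheaves on the moment graph [FW, Theorem 5.11].
4. The classification of Braden–MacPherson sheaves [FW, Theorem 6.4].

### What is new

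The proof below needs none of these four theorems. It rests on the exactness, at each fixed point, of

$$0\longrightarrow \text{costalk}\longrightarrow\text{stalk}\longrightarrow\bigoplus_{\text{outgoing edges}}\text{edge module}.$$

In [FW] this is a consequence of global localisation. In [BM] its characteristic zero analogue comes from applying [GKM] to a projectivised normal slice.

We prove it directly in Section 3. The main observation is that the Euler class of a bundle with a section, viewed as a morphism of complexes, factors through restriction to the zero set of the section. This removes all neighbourhood and limit arguments. The comparison between cohomology and sections on the graph then follows from the five lemma. The same exact sequence gives the minimality required by the algorithm.

Several ingredients are borrowed. The eigenfunctions in Section 3 are Brion's [Br1], and the coprimality step goes back to Chang and Skjelbred [CS]. The vanishing of an Euler class away from the zeros of a section is classical; see [GGL] for a recent use at attractive fixed points. Section 4 reproves the facts about parity sheaves that we need, following [JMW] and the cell decomposition argument of [FW]. The splitting argument in the last step is the one behind the intersection forms of [JMW]. No result of [FW], [BM], [GKM] or [JMW] is assumed.

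## 2. Setting and statement

Let $k$ be a field or a complete discrete valuation ring, with maximal ideal $\mathfrak m_k$. Let $T$ be a complex torus, and put

$$S=H_T^\bullet(\mathrm{pt};k)=\operatorname{Sym}_k(X^*(T)\otimes k),\qquad \mathfrak m=\mathfrak m_k+S^{>0}.$$

Characters have degree $2$. The ring $S$ is a unique factorisation domain. All $S$-modules are graded.

### Hypotheses

Let $X$ be a complex $T$-variety with finitely many fixed points and finitely many one-dimensional orbits. We call the latter *edges* and assume that their closures are projective lines. The *label* $\alpha_E$ of an edge $E$ is the character, defined up to sign, through which $T$ acts on it. We assume the following.

**(H1)** Each fixed point $x$ is attractive. That is, it has a $T$-stable open neighbourhood $U_x$ isomorphic to a closed $T$-subvariety of a $T$-module, with $x$ at the origin, and some cocharacter has only positive weights on this module.

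**(H2)** There is a stratification $X=\bigsqcup_{x\in X^T}X_x$, where $X_x$ is equivariantly isomorphic to a $T$-module with origin $x$.

**(H3)** For each $w\in X^T$ there is a surjective equivariant morphism $\pi_w:Y_w\to\overline{X_w}$. Here $Y_w$ is a smooth closed $T$-subvariety of the projective space of a $T$-module and has finitely many fixed points. The cohomology sheaves of $\pi_{w*}\underline k$ are locally constant on the strata.

**(GKM)** The labels of the edges at any fixed point are nonzero and pairwise coprime in $S$.

Section 6 checks that the hypotheses of [FW] imply these.

Write $x\le y$ if $X_x\subset\overline{X_y}$. Call $J\subset X^T$ *open* if it is upward closed. Then $X_J=\bigsqcup_{x\in J}X_x$ is open in $X$.

The cocharacter in (H1) contracts $U_x$ to $x$. It also contracts $X_x$, whose weights are tangent weights at $x$. Therefore

$$X_x\subset U_x\subset X_{\ge x},$$

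and $X_x$ is closed in both larger sets. The edges contained in $U_x$ are exactly the edges at $x$.

An edge $E\subset X_y$ joins $y$ to some $x<y$. We write $E:x\to y$ and say that $E$ *leaves* $x$. The edges contained in $U_x\setminus X_x$ are exactly those leaving $x$.

### The algorithm

A *sheaf* $\mathscr M$ on this graph consists of $S$-modules $\mathscr M^x$ and $\mathscr M^E$ with $\alpha_E\mathscr M^E=0$, and maps $\rho_{x,E}:\mathscr M^x\to\mathscr M^E$ for each endpoint $x$ of $E$. Its sections over $J$ are

$$\Gamma(J,\mathscr M)=\{(m_x)_{x\in J}:\ \rho_{x,E}(m_x)=\rho_{y,E}(m_y)\text{ for all }E:x\to y\text{ with }x,y\in J\}.$$

The maps $\rho_{x,E}$ and $\rho_{y,E}$, respectively, define

$$\mathscr M^x\xrightarrow{\ d_x\ }\bigoplus_{E:x\to y}\mathscr M^E\xleftarrow{\ u_x\ }\Gamma(\{>x\},\mathscr M).$$

The Braden–MacPherson algorithm constructs a sheaf $\mathscr B=\mathscr B(w)$, working downward from $w$, by three rules.

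**(B1)** $\mathscr B^w=S$, and $\mathscr B^x=0$ unless $x\le w$.

**(B2)** For $E:x\to y$, the map $\rho_{y,E}$ is surjective with kernel $\alpha_E\mathscr B^y$.

**(B3)** For $x<w$, the map $d_x$ is a projective cover of $\operatorname{im}u_x$. That is, $\mathscr B^x$ is free of finite rank, $\operatorname{im}d_x=\operatorname{im}u_x$, and $\ker d_x\subset\mathfrak m\mathscr B^x$.

Projective covers are unique up to isomorphism, so these rules determine $\mathscr B(w)$ up to isomorphism.

### Standard tools

We work in the equivariant derived category $D_T^b(X,k)$ of [BL]. All functors are derived. For a $T$-stable subvariety $Y$, write $H(Y,P)$ for the total equivariant hypercohomology of the ordinary restriction $P|_Y$. Besides the usual sheaf formalism, we use three standard facts.

**(F1) Contraction.** If $Y\subset U_x$ is nonempty, closed and $T$-stable, then $H(Y,P)\to H(\{x\},P)$ is an isomorphism.

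Indeed, the underlying morphism of complexes on a point can be tested after forgetting equivariance. The contracting action of $\mathbb R_{>0}$ on the ambient module is topologically conjugate to scaling. The cohomology of a conic complex on a vector space is its stalk at the origin [KS, Proposition 3.7.5].

**(F2) Białynicki-Birula decomposition [BB].** Let $\mathbb C^\times$ act on a smooth projective variety with finitely many fixed points $z$. The cells $\{y:\lim_{t\to\infty}ty=z\}$ are affine spaces, and can be ordered so that each initial union is closed. Hence, for any locally closed union of cells, $H_c^\bullet(-;k)$ is free of finite rank and vanishes in odd degrees.

**(F3) Local endomorphism rings.** If an indecomposable object of $D_T^b(X,k)$ has an endomorphism ring that is finitely generated as a $k$-module, then this ring is local. This holds because idempotents split [LC] and $k$ is complete local [CR, §6].

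### The theorem

Let $i_x:X_x\hookrightarrow X$ be the inclusion. A complex $P$ is *$*$-even* if each $i_x^*P$ is a finite direct sum of even shifts of the constant sheaf $\underline k$. It is *$!$-even* if the same holds for each $i_x^!P$, and *even* if it is both. A *parity complex* is a sum $P_0\oplus P_1[1]$ with $P_0$ and $P_1$ even.

Define a sheaf $\mathbb WP$ on the graph by

$$(\mathbb WP)^x=H(\{x\},P),\qquad(\mathbb WP)^E=H(E,P),$$

$$\rho_{x,E}:\ H(\{x\},P)\xleftarrow{\ \sim\ }H(E\cup\{x\},P)\longrightarrow H(E,P).$$

By (F1) we may identify $(\mathbb WP)^x$ with $H(U_x,P)$. Then $\rho_{x,E}$ is restriction from $U_x$ to $E$. In particular, for open $J$, restriction to the fixed points gives a map

$$r_J:H(X_J,P)\longrightarrow\Gamma(J,\mathbb WP).$$

**Theorem (Fiebig–Williamson).** *Assume (H1)–(H3) and (GKM).*

**(a)** *For each $w$ there is an indecomposable parity complex $P(w)$, supported on $\overline{X_w}$, with $P(w)|_{X_w}\cong\underline k$. Every indecomposable parity complex is isomorphic to a shift of some $P(w)$.*

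**(b)** *For every parity complex $P$, the maps $r_J$ are isomorphisms. Moreover, $\mathbb WP$ is a Braden–MacPherson sheaf in the sense of [FW]: its stalks are free of finite rank, it satisfies (B2), and its global sections surject onto every stalk and onto the sections over every open set.*

**(c)** *We have $\mathbb WP(w)\cong\mathscr B(w)$.*

Thus the equivariant stalk of $P(w)$ at $x$ is $\mathscr B(w)^x$. Since $P(w)|_{X_x}$ is a sum of shifted constant sheaves, its ordinary stalk at any point of $X_x$ is $\mathscr B(w)^x\otimes_Sk$.

## 3. The local argument

A regular function $f$ is an *eigenfunction of weight* $\chi$ if $f(ty)=\chi(t)f(y)$.

**Lemma 1.** *Let $f_1,\dots,f_n$ be eigenfunctions on a $T$-variety $Y$, with weights $\chi_1,\dots,\chi_n$ and common zero set $Z$. Let $G\in D_T^b(Y,k)$. If $m\in H(Y,G)$ restricts to zero on $Z$, then $\chi_1\cdots\chi_n\,m=0$.*

*Proof.* The functions form an equivariant section of the bundle $Y\times\bigoplus_a\mathbb C_{\chi_a}$, whose Euler class is $e=\chi_1\cdots\chi_n$. The section has no zero on $Y\setminus Z$, so $e$ vanishes in $H_T^\bullet(Y\setminus Z;k)$. Hence the morphism $e:G\to G[2n]$ restricts to zero on $Y\setminus Z$.

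Let $i$ and $j$ be the inclusions of $Z$ and $Y\setminus Z$. By adjunction, the composite $j_!j^*G\to G\xrightarrow{e}G[2n]$ is zero. The triangle $j_!j^*G\to G\to i_*i^*G\to$ shows that $e$ factors through $G\to i_*i^*G$. Take cohomology. ∎

Fix $x\in X^T$, and let $\mathcal E$ be the set of all edges at $x$. For $E\in\mathcal E$, the set $E\cup\{x\}$ is a closed affine line in $U_x$. Since $T$ is linearly reductive, its coordinate extends to an eigenfunction $f_E$ on $U_x$, of weight $\pm\alpha_E$. This function vanishes at $x$ and has no zero on $E$.

**Lemma 2.**

(i) *The only common zero of the functions $f_F$, $F\in\mathcal E$, is $x$.*

(ii) *For $E\in\mathcal E$, the common zeros of the functions $f_F$ with $F\ne E$ lie in $E\cup\{x\}$.*

*Proof.* By Krull's principal ideal theorem, an irreducible affine variety on which some regular function has exactly one zero has dimension at most one. Also, every nonempty closed $T$-stable subset of $U_x$ contains $x$.

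(i) Otherwise, choose an orbit $O\ne\{x\}$ of minimal dimension in the common zero set. Its closure in $U_x$ is $O\cup\{x\}$. Some weight coordinate of the ambient module is nonzero on $O$, and so vanishes on this closure only at $x$. Thus $O$ is an edge $F\in\mathcal E$. But $f_F$ has no zero on $F$.

(ii) Each irreducible component of this zero set is $T$-stable, so it contains $x$. By (i), $f_E$ vanishes on it only at $x$. The zero set therefore has dimension at most one, and consists of $x$ and some edges. It contains no edge $F\ne E$. ∎

Let $P$ be a parity complex and $\mathscr M=\mathbb WP$. Its *costalk* at $x$ is $K_x=H(X_x,i_x^!P)$. By the definition of parity, $K_x$ and $\mathscr M^x$ are free $S$-modules of finite rank. Put $V=U_x\setminus X_x$. Since $\mathscr M^x=H(U_x,P)$, there is an exact sequence

$$H(V,P)[-1]\longrightarrow K_x\xrightarrow{\ \iota\ }\mathscr M^x\longrightarrow H(V,P).\tag{1}$$

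**Proposition 3.** *The map $\iota$ is injective, and its image is $\ker d_x$.*

*Proof.* Put $s=\prod_{E\in\mathcal E}\alpha_E$, which is nonzero. The functions $f_E$ have no common zero on $V$, so Lemma 1 gives $sH(V,P)=0$. By (1), $s$ kills both the kernel and the cokernel of $\iota$. As $K_x$ is free, $\iota$ is injective. The edges leaving $x$ lie in $V$, so $d_x\iota=0$.

Now let $m\in\ker d_x$. Then $m$ restricts to zero on every edge in $V$. Write $sm=\iota(c)$.

Fix $E\in\mathcal E$. By Lemma 2(ii), the common zero set in $V$ of the functions $f_F$, $F\neq E$, lies in $E\cap V$. The class $m$ restricts to zero there. By Lemma 1, $(s/\alpha_E)m$ restricts to zero on $V$, so

$$(s/\alpha_E)\,m=\iota(c_E)\quad\text{for some }c_E\in K_x.$$

Injectivity of $\iota$ gives $c=\alpha_Ec_E$.

Thus each coordinate of $c$ in a basis of $K_x$ is divisible by every $\alpha_E$. By (GKM) it is divisible by $s$, so $c=sc'$ for some $c'\in K_x$. Then $sm=s\,\iota(c')$, and $m=\iota(c')$ because $\mathscr M^x$ is free. ∎

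This is the only place where coprimality of the labels is used.

## 4. Parity complexes and part (a)

**Lemma 4.** *Let $J$ be open.*

(i) *If $P$ is $*$-even and $Q$ is $!$-even, every morphism $P|_{X_J}\to Q|_{X_J}[n]$ extends to $X$. In particular, taking $P=\underline k$, the map $H(X,Q)\to H(X_J,Q)$ is surjective.*

(ii) *If $P$ is even and indecomposable, then $\operatorname{End}(P)$ is local, and $P|_{X_J}$ is zero or indecomposable.*

*Proof.* Put $A^n(J)=\operatorname{Hom}(P|_{X_J},Q|_{X_J}[n])$. If $x$ is minimal in $J$, then $X_x$ is closed in $X_J$, and there is a long exact sequence

$$\operatorname{Hom}^n(i_x^*P,i_x^!Q)\to A^n(J)\to A^n(J\setminus\{x\})\to\operatorname{Hom}^{n+1}(i_x^*P,i_x^!Q).$$

The outer terms are graded pieces of a finite sum of even shifts of $H_T^\bullet(X_x;k)=S$. By induction on $|J|$, each $A^n(J)$ is finitely generated over $k$ and vanishes for odd $n$. So the middle map is always surjective. Every open set is obtained from $X^T$ by removing minimal elements one at a time, which proves (i).

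For (ii), $\operatorname{End}(P)$ is finitely generated over $k$, hence local by (F3). By (i), $\operatorname{End}(P|_{X_J})$ is a quotient of it, hence zero or local. ∎

We also need a criterion for evenness. *A complex on a stratum is a finite sum of even shifts of $\underline k$ if its cohomology sheaves are locally constant, free of finite rank, and zero in odd degrees.* Indeed, the Borel construction of the stratum is simply connected, so these sheaves are constant. The truncation triangles then split, because $\operatorname{Hom}(\underline k,\underline k[n])=S^n=0$ for odd $n$.

In particular, direct summands of even complexes are even. By induction on the total rank of its stalks at the fixed points, every parity complex is a finite sum of indecomposable ones.

**Lemma 5.** *The complex $Q_w=\pi_{w*}\underline k$ is even, and $H(X,Q_w)\to H(\{x\},Q_w)$ is surjective for every $x$.*

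*Proof.* Write $Y=Y_w$, $\pi=\pi_w$ and $\Phi=\pi^{-1}(x)$. The cocharacters allowed in (H1) at $x$ are the lattice points of a nonempty open cone. Choose a generic one $\gamma$, so that $Y^\gamma=Y^T$.

The fibre $\Phi$ is a union of the cells of (F2). Indeed, $\Phi$ is closed and $T$-stable, so it contains the limits of its points. Conversely, suppose that $\lim_{t\to\infty}\gamma(t)y\in\Phi$. Then $\gamma(t)\pi(y)\to x$ as $t\to\infty$. Hence $\pi(y)\in U_x$, and positivity of the weights forces $\pi(y)=x$.

By (F2), the groups $H^\bullet(\Phi;k)$ and $H^\bullet(Y,\Phi;k)=H_c^\bullet(Y\setminus\Phi;k)$ are free of finite rank and vanish in odd degrees. By the Serre spectral sequence, their equivariant versions also vanish in odd degrees. The exact sequence of the pair shows that $H_T^\bullet(Y;k)\to H_T^\bullet(\Phi;k)$ is surjective. By proper base change, this is the required map.

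The cohomology sheaves of $i_x^*Q_w$ are locally constant with stalks $H^n(\Phi;k)$. So $Q_w$ is $*$-even by the criterion above. Since $Y$ is smooth and $\pi$ is proper, Verdier duality gives $\mathbb DQ_w\cong Q_w[2\dim Y]$. (If $Y$ is disconnected, treat each component separately.) The identity $i_x^!\mathbb D=\mathbb Di_x^*$ shows that $Q_w$ is $!$-even. ∎

*Proof of (a).* The fibre $\pi_w^{-1}(w)$ is nonempty. So $Q_w$ has an indecomposable summand $P(w)$ whose stalk at $w$ has nonzero $H^0$. Its restriction to $X_{\ge w}$ is supported on $X_w$ and is indecomposable by Lemma 4(ii). This restriction is therefore $\underline k_{X_w}$, extended by zero.

Let $P$ be any indecomposable parity complex, and choose $w$ maximal with $i_w^*P\ne0$. By the same reasoning, after a shift $P$ is even and

$$P|_{X_{\ge w}}\cong\underline k_{X_w}\cong P(w)|_{X_{\ge w}}.$$

Extend this isomorphism and its inverse to $X$ by Lemma 4(i). Each of the two composites lies in a local ring and maps to $1$ in a nonzero quotient, so it is invertible. Hence $P\cong P(w)$. ∎

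Every parity complex $P$ is thus a finite sum of shifted summands of the complexes $Q_w$. By Lemma 5,

$$H(X,P)\longrightarrow H(\{x\},P)\quad\text{is surjective for every }x.\tag{2}$$

## 5. Proof of parts (b) and (c)

Let $P$ be a parity complex and $\mathscr M=\mathbb WP$. We may assume that $P$ is even.

**Step 1: $r_J$ is an isomorphism.** We use induction on $|J|$, the empty case being trivial. Let $x$ be minimal in $J$ and put $J'=J\setminus\{x\}$. The edges joining $x$ to $J'$ are exactly those leaving $x$. So a section over $J$ that vanishes on $J'$ is an element of $\ker d_x$. We obtain a commutative diagram

$$\begin{array}{ccccccccc}
0&\to&K_x&\to&H(X_J,P)&\to&H(X_{J'},P)&\to&0\\
&&\big\downarrow{\scriptstyle\iota}&&\big\downarrow{\scriptstyle r_J}&&\big\downarrow{\scriptstyle r_{J'}}&&\\
0&\to&\ker d_x&\to&\Gamma(J,\mathscr M)&\to&\Gamma(J',\mathscr M).&&
\end{array}$$

The top row comes from the long exact sequence for the closed subset $X_x\subset X_J$, and is short exact by Lemma 4(i). The left vertical map is an isomorphism by Proposition 3, and the right one by induction. Hence so is the middle one.

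**Step 2: rule (B2) holds.** Let $E:x\to y$. The line $E\cup\{y\}$ lies in $X_y$, where $P$ is a sum of shifted constant sheaves. So $\rho_{y,E}$ is a sum of shifts of the restriction map

$$S=H_T^\bullet(E\cup\{y\};k)\longrightarrow H_T^\bullet(E;k).$$

Since $\alpha_E$ is not a zero divisor, the Gysin sequence identifies this map with $S\to S/\alpha_ES$.

Steps 1 and 2, Lemma 4(i) and (2) prove (b).

Now take $P=P(w)$. Rule (B1) holds by (a), and the stalks are free of finite rank. It remains to check the other two conditions of (B3).

**Step 3: $\operatorname{im}d_x=\operatorname{im}u_x$.** The square

$$\begin{array}{ccc}
H(X,P)&\longrightarrow&\Gamma(\{>x\},\mathscr M)\\
\big\downarrow&&\big\downarrow{\scriptstyle u_x}\\
\mathscr M^x&\xrightarrow{\ d_x\ }&\bigoplus_{E:x\to y}\mathscr M^E
\end{array}$$

commutes, because both routes restrict a class to the edges leaving $x$. The top map is surjective by Step 1 and Lemma 4(i). The left map is surjective by (2). So $d_x$ and $u_x$ have the same image.

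**Step 4: $\ker d_x\subset\mathfrak m\mathscr M^x$ for $x<w$.** By Proposition 3, $\ker d_x$ is the image of the map on cohomology induced by the canonical morphism

$$\theta:i_x^!P\longrightarrow i_x^*P.$$

Both sides are sums of shifts of $\underline k_{X_x}$, so $\theta$ is a matrix with homogeneous entries in $S$. We must show that every entry lies in $\mathfrak m$.

Otherwise some entry is a unit of $k$. Then some composite

$$\underline k_{X_x}[n]\longrightarrow i_x^!P\xrightarrow{\ \theta\ }i_x^*P\longrightarrow\underline k_{X_x}[n]$$

is an isomorphism. Push it forward along the closed inclusion $X_x\subset X_{\ge x}$. There $\theta$ factors through $P|_{X_{\ge x}}$, so $\underline k_{X_x}[n]$ is a direct summand of $P|_{X_{\ge x}}$. It is a proper summand, because $P$ is nonzero on $X_w\subset X_{>x}$. This contradicts Lemma 4(ii).

Thus $\mathbb WP(w)$ satisfies (B1)–(B3), and $\mathbb WP(w)\cong\mathscr B(w)$. ∎

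## 6. Comparison with the hypotheses of Fiebig and Williamson

Theorem 6.10 of [FW] assumes conditions labelled (A1)–(A4a/b), (S1), (S2) and (R1)–(R3). We check that our statement contains it.

**Geometry.** Their (A1) gives our finiteness assumptions. Their (A3) and (A4a) make the edge closures projective lines. Their (S1) is (H2), and (R1)–(R3) are (H3).

Their (A2) gives each fixed point a connected affine $T$-stable neighbourhood, with tangent weights in an open half-space. This is a standard equivalent form of (H1) [Br2, Proposition A2]. The embedding is given by eigenfunctions that vanish at the fixed point and generate the coordinate ring. We use neither normality of $X$ nor (S2).

**The GKM condition.** By (A4b), each label is a unit of $k$ times a primitive character, and is therefore prime in $S$. By (A4a), distinct edges $E,F$ at a vertex satisfy $k\alpha_E\cap k\alpha_F=0$. Their labels are thus non-associate primes, which gives (GKM).

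**The order.** We use the closure order, as in [BM]. In [FW] the algorithm is phrased using the order generated by the directed edges. The two orders agree, as follows.

An edge $x\to y$ gives $x<y$. Conversely, let $x<y$. The proof of Lemma 2(i) shows that the functions $f_F$ with $F\subset\overline{X_y}$ cut out the point $x$ in $\overline{X_y}\cap U_x$. So at least $\dim X_y$ edges at $x$ lie in $\overline{X_y}$. The module $X_x$ has finitely many one-dimensional orbits, so these are its $\dim X_x$ punctured weight axes. Since $\dim X_x<\dim X_y$, there is an edge $x\to z$ with $z\le y$. Repeating the argument gives a directed path from $x$ to $y$.
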